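# Which Cartesian powers of a graph are Cayley graphs?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite graph Γ, the set of $n\ge1$ such that $\Gamma^{\square n}$ is a Cayley graph is closed under addition. We prove that there is no other restriction: every additive semigroup of positive integers arises from a connected vertex-transitive graph. In the opposite direction, we prove that a connected graph of square-free order has a Cayley Cartesian power only if it is itself Cayley. These results extend the two main theorems of Ding, Dobson, Hujdurović and Wang and answer their question about odd exponents.

## 1. Introduction

All graphs are finite and simple. Put
$$\mathcal E(\Gamma)=\{n\ge1:\ \Gamma^{\square n}\text{ is a Cayley graph}\}.$$
Cartesian products of Cayley graphs are Cayley, so $\mathcal E(\Gamma)$ is closed under addition.

A graph is Cayley exactly when its automorphism group has a regular subgroup [10]. If Γ is a Cartesian product of connected, pairwise non-isomorphic, Cartesian-prime graphs $\Gamma_j$, then by [7, Chapter 6]
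$$\operatorname{Aut}(\Gamma^{\square n})=\prod_j\bigl(\operatorname{Aut}(\Gamma_j)\wr S_n\bigr).\tag{1}$$
Throughout, wreath products act in the product action.

### Previous results

A transitive group $G$ of degree 24 with no regular subgroup, such that $G\wr S_2$ has one, appears in [3]. The best results known to us are those of Ding, Dobson, Hujdurović and Wang [2].

* There are infinitely many connected graphs with $1\notin\mathcal E(\Gamma)$ and $2\in\mathcal E(\Gamma)$ [2, Theorem 1.1].
* A connected vertex-transitive graph of order $pq$, with $p,q$ prime, has a Cayley power only if it is Cayley [2, Theorem 1.2]. The content is the case $p\ne q$, since vertex-transitive graphs of order $p^2$ are Cayley.
* The analogous statement for transitive groups holds when the degree is coprime to $n!$, and when $n=2$ and the degree is $2p$ or $4p$ [2, Sections 3 and 6].

Problem 1 of [2] asks whether, for some odd $n\ge3$, the group $G\wr S_n$ can have a regular subgroup when $G$ has none. Problem 2 asks for which degrees and exponents this is impossible.

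### New results

**Theorem A.** *Let $S$ be a nonempty set of positive integers closed under addition. There are infinitely many connected, vertex-transitive, Cartesian-prime graphs Γ with $\mathcal E(\Gamma)=S$.*

The Petersen graph has $\mathcal E=\emptyset$ [2, Corollary 3.3], so the possible sets $\mathcal E(\Gamma)$ are now completely determined. For example:

* For every $n$ there is a graph whose $m$-th power is Cayley if and only if $n\mid m$. This answers Problem 1 of [2] affirmatively for every odd $n\geq 3$, even for full automorphism groups of graphs.
* There is a non-Cayley graph whose $m$-th power is Cayley for every $m\ge2$.

**Theorem B.** *Let $G$ be a transitive permutation group of square-free degree, and let $n\ge1$. Then $G\wr S_n$ has a regular subgroup if and only if $G$ has one. Consequently, if Γ is a connected graph of square-free order, then $\Gamma^{\square n}$ is Cayley if and only if Γ is.*

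This extends [2, Theorem 1.2] from two primes to any number of distinct primes, and from graphs to all transitive groups. The proof uses no classification of graphs or of finite simple groups.

The proof of Theorem A uses compactness and gives no bound on the order of Γ.

Besides textbook group theory and the facts above, we use three published theorems.

* **Herfort–Ribes [8].** A finite subgroup of a free profinite product of finitely many finite groups is conjugate to a subgroup of one of the factors.
* **Hall [6].** If a finite group $B$ is supersolvable and has elementary abelian Sylow subgroups, then every $K\le B$ has a complement, that is, a subgroup $H$ with $HK=B$ and $H\cap K=1$.
* **Feit–Thompson [5].** Groups of odd order are solvable.

We write $a_p$ for the $p$-part of an integer $a$, and $\mathbb Z_p$ for the $p$-adic integers.

## 2. Counting lines

Let a finite group $G$ act transitively on a set Ω of size $d\ge2$. Actions are on the left, and **in Sections 2–5 they need not be faithful**. A subgroup is *free* if none of its non-identity elements fixes a point. It is *regular* if it is free and transitive. Put
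$$\mathcal E(G,\Omega)=\{n: G\wr S_n\text{ has a subgroup regular on }\Omega^n\},\qquad
\mathcal O(G,\Omega)=\{d/|H|: H\le G\text{ free}\}.$$
The first set is closed under addition. The second consists of the numbers of orbits of free subgroups.

The following lemma generalizes [2, Theorem 5.1], which is the case $n=2$.

**Lemma 2.1.** *Every $n\in\mathcal E(G,\Omega)$ is a sum of elements of $\mathcal O(G,\Omega)$.*

*Proof.* Let $R\le G\wr S_n$ be regular. A *line* is a subset of $\Omega^n$ obtained by fixing all coordinates but one. There are $nd^{n-1}$ lines.

The stabilizer in $R$ of a line in direction $i$ fixes the index $i$ and acts freely on the line. Taking $i$-th components therefore embeds it as a free subgroup of $G$. So it has order $d/k$ with $k\in\mathcal O(G,\Omega)$, and the $R$-orbit of the line has size $kd^{n-1}$. Sum over the orbits of lines and divide by $d^{n-1}$. ∎

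Say that $(G,\Omega)$ *realizes* a semigroup $S$ if
$$\mathcal O(G,\Omega)\subseteq S\subseteq\mathcal E(G,\Omega).$$
By Lemma 2.1 this implies $\mathcal E(G,\Omega)=S$. We realize semigroups with one generator in Section 3 and all semigroups in Section 4. In Section 5 we pass to graphs.

## 3. Semigroups with one generator

Fix $n\ge2$ throughout this section.

**Proposition 3.1.** *There is a positive integer $d_n$ such that, for every positive multiple $d$ of $d_n$, some transitive action of a finite group on $d$ points realizes $\{n,2n,3n,\dots\}$.*

We start from an explicit group acting regularly on an $n$-fold product. For each subgroup whose orbits in one coordinate are too large, we build a lattice that obstructs it. We then extend the group by finite quotients of all these lattices.

### 3.1. Frames

A *frame* $(T,B,K,\tau)$ consists of finite groups $K\le B\trianglelefteq T$ and an element $\tau\in T$ such that:

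* $T/B$ is cyclic of order $n$, generated by $\tau B$;
* $T$ acts regularly on the *transversals* of $T/K$. These are the subsets containing exactly one point from each of the $n$ blocks $\tau^iB/K$.

For a frame we have $n\in\mathcal E(B,B/K)$. Indeed, the equations $t\tau^i=\tau^{j}b_i$, with $0\le i,j<n$ and $b_i\in B$, define the usual embedding $T\to B\wr S_n$. Under it, the action on transversals becomes the product action.

Let $M$ be a $T$-module and $W$ a $K$-submodule. Call $(M,W)$ *admissible* if the natural map
$$M\longrightarrow\bigoplus_{i=0}^{n-1}M/\tau^iW$$
is bijective. Admissibility is preserved by direct sums and by reduction modulo an integer. For any $B$-module $Z$, the *induced pair*
$$M=\operatorname{Ind}_B^TZ=\bigoplus_{i=0}^{n-1}\tau^iZ,\qquad W=\bigoplus_{i=1}^{n-1}\tau^iZ$$
is admissible.

**Lemma 3.2.** *If $(M,W)$ is finite and admissible, then $(M\rtimes T,\,M\rtimes B,\,W\rtimes K,\,\tau)$ is a frame.*

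*Proof.* An element fixing the transversal $\{\tau^i(W\rtimes K):0\le i<n\}$ has trivial image in $T$. It therefore lies in $\bigcap_{i=0}^{n-1}\tau^iW=0$. The number of transversals is $|M:W|^n|B:K|^n=|M||T|$, so the action is regular. ∎

### 3.2. An explicit frame

Let $q$ be a multiple of $n$. Index the coordinates of $(\mathbb Z/q)^n$ by $0,\dots,n-1$, and let σ be the cyclic shift $e_i\mapsto e_{i+1}$. The maps
$$x\longmapsto v+\sigma^{v_0+\dots+v_{n-1}}x,\qquad v\in(\mathbb Z/q)^n,$$
form a regular group $T_q$. (It is a finite quotient of the structure group of a cyclic solution of the Yang–Baxter equation; see [4].)

Let $B_q$ be its subgroup of translations, given by $\sum v_i\equiv0\pmod n$. Let $K_q=\{v\in B_q:v_0=0\}$, and let τ be the element with $v=e_0$. Then $T_q/K_q$ is the set of hyperplanes $\{x_i=c\}$, and transversals correspond to points. So $(T_q,B_q,K_q,\tau)$ is a frame.

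Write $\bar T,\bar B,\bar K$ for these groups when $q=n$. Thus $|\bar T|=n^n$ and $|\bar B|=n^{n-1}$. We have
$$\text{every }w\in\bar T\setminus\{1\}\text{ has a power in }\bar B\setminus\{1\}.\tag{2}$$
Otherwise $\langle w\rangle$ would permute the blocks freely, and so would fix a transversal.

Now fix $q=n^N$, where $2^N>2n^{3n+2}$. Reduction modulo $n$ maps $T_q$ onto $\bar T$. Let $X_0=(\mathbb Z/q)[\bar B]^2$ be the sum of two copies of the regular module of $\bar B$, and let $(X,X')$ be its induced pair for $T_q$. By Lemma 3.2,
$$T=X\rtimes T_q,\qquad B=X\rtimes B_q,\qquad K=X'\rtimes K_q$$
form a frame. From now on $T,B,K$ denote these groups.

The kernel of $T\to\bar T$ is the abelian group
$$Y=X\times(n\mathbb Z/q\mathbb Z)^n\le B.$$
It has exponent $q$, and we regard it as an additive $\bar T$-module. The projection $\operatorname{pr}:Y\to X_0$ is $\bar B$-equivariant and vanishes on $Y\cap K$.

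The coordinates on $B_q$ give homomorphisms $v_i:B\to\mathbb Z/q$. They satisfy $\sum v_i\equiv0\pmod n$, and $v_i$ vanishes on $\tau^iK\tau^{-i}$. The subgroup $KY=\{b\in B:v_0(b)\equiv0\pmod n\}$ has index $n$ in $B$. Put
$$m=|Y:Y\cap K|=|B:K|/n.$$

For a prime $p\mid n$, call a $p$-subgroup $F\le B$ *large* if all its orbits on $B/K$ have size greater than $m_p$. Then
$$F\not\le KY.\tag{3}$$
Otherwise the set $KY/K$, of size $m$, would be a union of orbits whose sizes are divisible by $pm_p$.

### 3.3. Obstructing a large subgroup

In this subsection $F$ is a large $p$-subgroup, $A=F\cap Y$, and $Q=q_p\ge2^N$. For $\xi\in\operatorname{Hom}(Y,\mathbb Z/Q)$ and $t\in\bar T$, put $\xi_t(y)=\xi(t^{-1}y)$.

**Lemma 3.3.** *There exist $s\in\{1,\dots,n-1\}$ and $\xi\in\operatorname{Hom}(Y,\mathbb Z/Q)$ with the following property. Put $\eta=v_s\bmod Q$ and $\xi'=\xi+\eta|_Y$. For each $b\in\bar B$, the kernel of $\xi_b|_A$ differs from*

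* *the kernel of $\xi_t|_A$ for every $t\in\bar T\setminus\{b\}$, and*
* *the kernel of $\xi'_t|_A$ for every $t\in\bar T$.*

*Proof.* By (3), choose $f\in F$ with $v_0(f)\not\equiv0\pmod n$. Then $v_s(f)\not\equiv0\pmod n$ for some $s\ne0$. As $f$ is a $p$-element, $n/n_p$ divides $v_s(f)$, so $n_p$ does not. Since $f^n\in A$, we obtain
$$|\eta(A)|\ge Q/n^2.\tag{4}$$
Also $|A:A\cap K|\ge|F:F\cap K|/|F:A|\geq m_p/n^{n-1}$. Hence
$$\operatorname{pr}(A)\text{ has index at most }n^{n-1}\text{ in the }p\text{-part }(\mathbb Z/Q)[\bar B]^2\text{ of }X_0.\tag{5}$$
Both (4) and (5) remain true for $A'=b^{-1}A$, for any $b\in\bar B$.

Choose ξ uniformly at random. Its restriction to any $p$-subgroup $D\le Y$ is uniformly distributed over the $|D|$ homomorphisms $D\to\mathbb Z/Q$.

Two homomorphisms to $\mathbb Z/Q$ with the same kernel differ by a unit factor. So if the conclusion fails, then
$$\xi\bigl((1-uw)y\bigr)=\epsilon u\,\eta(wy)\qquad\text{for all }y\in A'=b^{-1}A,\tag{6}$$
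for some $b\in\bar B$, $w=t^{-1}b\in\bar T$, $u\in(\mathbb Z/Q)^\times$ and $\epsilon\in\{0,1\}$ with $(w,\epsilon)\ne(1,0)$. For fixed $b,w,u,\epsilon$, the probability of (6) is at most $1/|(1-uw)A'|$.

*Suppose $w\ne1$.* By (2), choose $j\geq 1$ with $1\ne w^j\in\bar B$. The endomorphism $1-u^jw^j$ is a multiple of $1-uw$. As an element of $(\mathbb Z/Q)[\bar B]$ it has additive order $Q$, so its image on $(\mathbb Z/Q)[\bar B]^2$ has at least $Q^2$ elements. By (5),
$$|(1-uw)A'|\ge|(1-u^jw^j)\operatorname{pr}(A')|\ge Q^2/n^{n-1}.$$

*Suppose $w=1$.* Then (6) says that $(1-u)\xi=u\eta$ on $A'$. By (4), this is impossible unless $1-u$ has additive order at least $Q/n^2$. In that case (5) gives $|(1-u)A'|\ge Q^2/n^{n+3}$.

There are at most $2n^{2n-1}Q$ choices of $(b,w,u,\epsilon)$. The total probability of failure is therefore at most $2n^{3n+2}/Q<1$. ∎

**Lemma 3.4.** *There is an admissible pair $(\Lambda,W)$, with Λ a $\mathbb Z_pT$-lattice and $W$ a $\mathbb Z_pK$-sublattice, such that $\mathbb Q_pW$ has no $F$-invariant complement in $\mathbb Q_p\Lambda$.*

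*Proof.* Take $s,\eta,\xi,\xi'$ from Lemma 3.3, and let ζ be a primitive $Q$-th root of unity. Let $L$ and $L'$ be copies of $\mathbb Z_p[\zeta]$ on which $y\in Y$ acts as $\zeta^{\xi(y)}$ and $\zeta^{\xi'(y)}$ respectively. Put
$$\Lambda=\operatorname{Ind}_Y^T(L\oplus L')=\bigoplus_{t\in\bar T}(L_t\oplus L'_t),\qquad U=\bigoplus_{b\in\bar B}(L_b\oplus L'_b).$$
Then $Y$ acts on $L_t$ through $\xi_t$ and on $L'_t$ through $\xi'_t$. Also $U$ is a $B$-submodule, and $\Lambda=\bigoplus_{i=0}^{n-1}\tau^iU$.

*Definition of $W$.* The sublattice
$$U_1=\bigoplus_{b\in\bar K}L_b\ \oplus\bigoplus_{b\in\bar B\setminus\bar K}L'_b$$
is $K$-invariant.

Since η is a homomorphism on $B$ and $\xi'=\xi+\eta$ on $Y$, the formula
$$\iota(g\otimes x)=g\otimes\zeta^{-\eta(g)}x\qquad(g\in B)$$
gives a well-defined map $\iota:\operatorname{Ind}_Y^BL\to\operatorname{Ind}_Y^BL'$. It sends each $L_b$ bijectively onto $L'_b$, and $h\iota h^{-1}=\zeta^{\eta(h)}\iota$ for $h\in B$.

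Let $U_2\le U$ be the graph of ι. Then $hU_2$ is the graph of $\zeta^{\eta(h)}\iota$. In particular $U_2$ is invariant under $\tau^sK\tau^{-s}$. Checking in each $L_b\oplus L'_b$, we also see that
$$U=U_1\oplus hU_2\qquad\text{for all }h\in B.\tag{7}$$
Define the $K$-sublattice
$$W=U_1\ \oplus\ \tau^{-s}U_2\ \oplus\bigoplus_{\substack{0<i<n\\ i\ne n-s}}\tau^iU.$$

*Admissibility.* Each $\tau^jW$, for $0\le j<n$, is the direct sum of its intersections with the summands $\tau^iU$. For fixed $i$, this intersection is all of $\tau^iU$ except for two values of $j$. For $j=i$ it is $\tau^iU_1$. For $j\equiv i+s\pmod n$ it is $\tau^ihU_2$, where $h=\tau^{j-s-i}\in B$. So admissibility follows from (7).

*No invariant complement.* Extend scalars to $\mathbb Q_p$ without changing notation, and suppose that $C$ is an $F$-invariant complement to $W$.

Fix $b\in\bar B$ and write $\Lambda=L_b\oplus L_b^c$, where $L_b^c$ is the sum of all the other summands $L_t$ and $L'_t$. Every irreducible $A$-constituent of $L_t$ has kernel $\ker(\xi_t|_A)$, and similarly for $L'_t$. By Lemma 3.3, the modules $L_b$ and $L_b^c$ have no common $A$-constituent. Hence
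$$C=(C\cap L_b)\oplus(C\cap L_b^c).$$
By its definition, $W$ splits in the same way. So $C\cap L_b$ is a complement to $W\cap L_b$ in $L_b$.

It follows that $C\cap L_b=0$ for $b\in\bar K$, while $L_b\subseteq C$ for $b\in\bar B\setminus\bar K$. By (3), some $f\in F$ has image $\bar f\notin\bar K$. Then $L_1=f^{-1}L_{\bar f}\subseteq C$, a contradiction. ∎

### 3.4. Proof of Proposition 3.1

List the large subgroups, for all primes dividing $n$, as $F_1,\dots,F_r$, where $F_j$ is a $p_j$-group. Let $(\Lambda_j,W_j)$ be the pair given by Lemma 3.4 for $F_j$.

Let $k,z\ge1$. Let $Z$ be an abelian group of order $z$ and square-free exponent, with trivial $B$-action. Let $(M,W)$ be the direct sum of the induced pair on $M_0=\operatorname{Ind}_B^TZ$ and the reductions of the pairs $(\Lambda_j,W_j)$ to
$$M_j=\Lambda_j/p_j^{(j+1)k}\Lambda_j\qquad(1\le j\le r).$$
The different exponents will keep the obstructions from interfering with each other. Put
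$$G=M\rtimes B,\qquad\Omega=G/(W\rtimes K).$$
By Lemma 3.2, $n\in\mathcal E(G,\Omega)$. Moreover $|\Omega|=|M:W|\,mn$ is $z$ times an integer independent of $z$. So it suffices to prove the following.

**Claim.** *If $k$ is large enough, then for every $z$, every element of $\mathcal O(G,\Omega)$ is divisible by $n$.*

Suppose that the conclusion fails for some $k$ and $z$. Passing to a Sylow subgroup, we find a prime $p\mid n$ and a free $p$-subgroup $H\le G$ with
$$|H|>|M:W|_p\,m_p.$$
Let $F$ be the image of $H$ in $B$. The fibres of $\Omega\to B/K$ have size $|M:W|$. The stabilizer in $H$ of a fibre acts freely on it, so it has order at most $|M:W|_p$. Hence $F$ is large, say $F=F_j$.

Write $M_{(p)}$ and $W_{(p)}$ for the $p$-parts of $M$ and $W$. The subgroup $C=H\cap M\le M_{(p)}$ is $F$-invariant, and $C\cap W=0$ since $H$ is free. The index
$$|M_{(p)}:C\oplus W_{(p)}|=|M:W|_p\,|F|/|H|$$
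is a power of $p$ smaller than $|F|$. It therefore divides $e=|B|$, a number independent of $k$ and $z$.

For $x\in M_{(p)}$, let $\pi(x)$ be the $C$-component of $ex\in C\oplus W_{(p)}$. This defines an endomorphism satisfying
$$\pi W_{(p)}=0,\qquad(e-\pi)M_{(p)}\subseteq W_{(p)},\qquad(e-\pi)g\pi=0\quad(g\in F).\tag{8}$$

For $a\ne j$, every composite of homomorphisms $M_j\to M_a\to M_j$ has image in $p^kM_j$. Indeed, if $a<j$, the $p$-part of $M_a$ is killed by $p^{jk}$. If $a>j$, the first map already has image in $p^kM_a$.

Each $g\in F$ preserves the summands $M_a$, and $W$ is the direct sum of its intersections with them. So the diagonal block $M_j\to M_j$ of π satisfies the relations (8) modulo $p^k$. Lift this block to $\pi_k\in\operatorname{End}_{\mathbb Z_p}(\Lambda_j)$. Then
$$\pi_kW_j\subseteq p^k\Lambda_j,\qquad(e-\pi_k)\Lambda_j\subseteq W_j+p^k\Lambda_j,\qquad(e-\pi_k)g\pi_k\Lambda_j\subseteq p^k\Lambda_j\quad(g\in F_j).$$

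If the Claim is false, this happens for infinitely many $k$ with the same $j$. By compactness, a subsequence of the $\pi_k$ converges to some $\pi_\infty$. As $W_j$ is closed,
$$\pi_\infty W_j=0,\qquad(e-\pi_\infty)\Lambda_j\subseteq W_j,\qquad(e-\pi_\infty)g\pi_\infty=0\quad(g\in F_j).$$
Thus $\pi_\infty/e$ is a projection of $\mathbb Q_p\Lambda_j$ with kernel $\mathbb Q_pW_j$ and with $F_j$-invariant image. This contradicts Lemma 3.4, and proves the Claim and the proposition. ∎

## 4. Arbitrary semigroups

**Proposition 4.1.** *Every nonempty additive semigroup $S$ of positive integers is realized by a transitive action of a finite group on at least three points.*

*Proof.* If $1\in S$, take a regular action. Otherwise let $n_1,\dots,n_r\ge2$ generate $S$; every additive semigroup of positive integers is finitely generated. By Proposition 3.1, there are finite groups $G_1,\dots,G_r$ acting transitively on a *common* set Ω, with $|\Omega|\ge3$, such that $G_j$ realizes the multiples of $n_j$.

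The free profinite product Π of the $G_j$ acts continuously on Ω. Choose open normal subgroups $N_1\ge N_2\ge\cdots$ with trivial intersection, such that $N_1$ acts trivially on Ω and meets each $G_j$ trivially. Each $G_j$ embeds in $\Pi/N_i$, so $S\subseteq\mathcal E(\Pi/N_i,\Omega)$ for all $i$.

Let $\mathcal H_i$ be the finite set of free subgroups of $\Pi/N_i$ whose number of orbits is not in $S$. A free subgroup meets the kernel of the action trivially. So the projection maps each member of $\mathcal H_{i+1}$ isomorphically onto a member of $\mathcal H_i$.

Suppose that every $\mathcal H_i$ is nonempty. Then there is a compatible sequence of such subgroups. Its inverse limit is a finite subgroup $H\le\Pi$ that acts freely on Ω, with number of orbits not in $S$. By the Herfort–Ribes theorem, $H$ is conjugate into some $G_j$. Its number of orbits is then a multiple of $n_j$, a contradiction.

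So some $\mathcal H_i$ is empty, and $(\Pi/N_i,\Omega)$ realizes $S$. ∎

## 5. From group actions to graphs

Let a finite group $G$ act transitively on Ω, where $|\Omega|\ge3$, and fix $\alpha\in\Omega$. Let $(c_g)_{g\in G}$ list the numbers $10,10^2,\dots,10^{|G|}$. For a prime $\ell>4\cdot10^{|G|}$, let $V=\mathbb F_\ell[G]$, with basis $(e_g)$ and action $ge_h=e_{gh}$. Put $u=\sum_g c_ge_g$.

The integer matrix $(c_{g^{-1}h})$ is strictly diagonally dominant after a permutation of its columns, so its determinant is nonzero. We take ℓ not dividing this determinant. Then $\{gu:g\in G\}$ is a second basis of $V$. Put
$$D_\omega=\{\pm gu:g\in G\}\cup\{\pm e_g:g\alpha=\omega\},\qquad D=\bigcup_{\omega\in\Omega}D_\omega.$$
Define a graph Γ on $V\times\Omega$ with

* *vertical* edges $(x,\omega)\sim(x,\omega')$ for $\omega\ne\omega'$;
* *horizontal* edges $(x,\omega)\sim(x+s,\omega)$ for $s\in D_\omega$.

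The group $\widetilde G=V\rtimes(G\times\{\pm1\})$ acts faithfully and transitively on Γ by $(x,\omega)\mapsto(v\pm gx,\,g\omega)$.

**Lemma 5.1.** *The graph Γ is connected and Cartesian-prime, and $\operatorname{Aut}(\Gamma)=\widetilde G$.*

*Proof.* The rows $V\times\{\omega\}$ are connected and the columns $\{x\}\times\Omega$ are complete, so Γ is connected.

*Short relations.* Suppose that $\sum a_ge_g+\sum b_g\,gu=0$, with integer coefficients satisfying $\sum|a_g|+\sum|b_g|\le4$. The coefficient of $e_1$ gives $a_1+\sum b_gc_{g^{-1}}\equiv0\pmod\ell$. By the size of ℓ, this is an equality of integers. The $c_g$ are distinct positive powers of 10, so all $b_g$ vanish, and then all $a_g$ vanish.

Hence $\operatorname{Cay}(V,D)$ has no triangles, and each of its 4-cycles is a parallelogram $x,\ x+s,\ x+s+t,\ x+t$.

*Automorphisms.* An edge of Γ lies in a triangle exactly when it is vertical. So every automorphism permutes the rows and permutes the columns. It thus has the form $(x,\omega)\mapsto(\varphi(x),\rho(\omega))$, with $\varphi\in\operatorname{Aut}\operatorname{Cay}(V,D)$.

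We use a standard 4-cycle argument (compare [1]). Since φ maps parallelograms to parallelograms, for each $s\in D$ the function $x\mapsto\varphi(x+s)-\varphi(x)$ is invariant under translation by $D\setminus\{\pm s\}$. This set contains a basis, so the function is constant. Hence $\varphi(x)=v+\lambda x$ with λ linear, and $\lambda D_\omega=D_{\rho(\omega)}$.

The map λ preserves $\bigcap_\omega D_\omega=\{\pm gu\}$, and so also $\{\pm e_g\}$. After composing with an element of $\widetilde G$, we may assume that $v=0$ and $\lambda u=u$. The residues $\pm c_g$ are pairwise distinct, so a signed permutation of the $e_g$ that fixes $u$ is the identity. Thus $\lambda=1$. The sets $D_\omega$ are distinct, so $\rho=1$.

*Primeness.* Suppose that $\Gamma=\Gamma_1\square\Gamma_2$, and colour each edge by the coordinate it changes. Triangles are monochromatic, and opposite edges of a 4-cycle have the same colour. Two adjacent edges of different colours lie in a common 4-cycle.

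So each column is monochromatic, and the columns over $x$ and $x+gu$ have the same colour. Hence all vertical edges have one colour. A horizontal edge with difference $\pm e_g$ lies in no 4-cycle with a vertical edge, because $e_g$ belongs to only one $D_\omega$. These edges therefore have that colour too. Together with the vertical edges they form a connected spanning subgraph. Thus one factor is trivial. ∎

**Proof of Theorem A.** Let $(G,\Omega)$ realize $S$, as in Proposition 4.1, and form Γ as above. We show that $(\widetilde G,V\times\Omega)$ also realizes $S$.

If $R\le G\wr S_n$ is regular on $\Omega^n$, then $V^n\rtimes R\le\widetilde G\wr S_n$ is regular on $(V\times\Omega)^n$. So $S\subseteq\mathcal E(\widetilde G,V\times\Omega)$.

Now let $H\le\widetilde G$ be free, with image $\bar H$ in $G$. The stabilizer in $H$ of a row acts freely on that row, so it is an ℓ-group. As $\ell\nmid2|G|$, this stabilizer equals $H\cap V$. Hence $\bar H\cong H/(H\cap V)$ is free on Ω. The number of orbits of $H$ is
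$$|V:H\cap V|\cdot|\Omega|/|\bar H|.$$
This is a multiple of an element of $S$, so it lies in $S$.

By Lemma 2.1, Lemma 5.1 and (1), we get $\mathcal E(\Gamma)=\mathcal E(\widetilde G,V\times\Omega)=S$. Varying ℓ gives infinitely many graphs. ∎

## 6. Square-free degree: proof of Theorem B

We use the following observation (compare [2, Lemma 2.2]).

> (∗) If a subgroup of $\operatorname{Sym}(\Delta)\times\operatorname{Sym}(\Delta')$ is regular on $\Delta\times\Delta'$, then its stabilizer of a point of $\Delta'$ is regular on Δ.

The Cartesian-prime factors of a connected graph of square-free order have coprime orders, so they are pairwise non-isomorphic. By (1) and (∗), the statement about graphs follows from the statement about groups. Also, if $H\le G$ is regular, then $H^n\le G\wr S_n$ is regular.

It remains to consider a transitive group $G\le\operatorname{Sym}(\Omega)$ of square-free degree $d>1$ and a regular subgroup $R\le G\wr S_n$. By (∗) we may assume that $R$ is transitive on the $n$ coordinates. Put $B=R\cap G^n$. We show that Hall's theorem applies to $B$.

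Let $\Omega_i$ be the $i$-th copy of Ω, and let $K_i$ be the stabilizer in $B$ of a point of $\Omega_i$. If $x\in R$ sends coordinate $i$ to $j$, then $xK_ix^{-1}$ is the stabilizer in $B$ of a point of $\Omega_j$. For every prime $p$,
$$|R:B|_p\le(n!)_p\le p^{(n-1)/(p-1)}.\tag{9}$$

**Step 1. $B$ is transitive on each $\Omega_i$, so $|B:K_i|=d$.**

This is known [9, Proposition 2.5]; here is a short proof. An orbit of $R$ on $\bigsqcup_i\Omega_i$ meets every $\Omega_i$, so it contains all the coordinates of some point of $\Omega^n$. By transitivity on $\Omega^n$, it is the whole union.

Thus the normal subgroup $B$ has the same number $k$ of orbits on each $\Omega_i$. The group $R/B$ is transitive on the $k^n$ products of these orbits. By (9), $k=1$.

**Step 2. The Sylow subgroups of $B$ are elementary abelian. If $r\mid d$ is an odd prime and $i\ne j$, then Sylow $r$-subgroups of $K_i$ and $K_j$ are not conjugate in $B$.**

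Let $r\mid d$ be any prime, and let $P$ be a Sylow $r$-subgroup of $B$. Call $i$ and $j$ equivalent if Sylow $r$-subgroups of $K_i$ and $K_j$ are conjugate in $B$. This relation is $R$-invariant, so all classes have the same size $c$.

For each class, some subgroup of index $r$ in $P$ fixes a point of $\Omega_i$ for every $i$ in the class. The intersection of these $n/c$ subgroups fixes a point of $\Omega^n$, so it is trivial. Hence $P$ embeds in $(\mathbb Z/r)^{n/c}$.

If $r$ is odd, then $|R|=d^n$ and (9) give $|P|\ge r^{(n+1)/2}$. So $c=1$.

**Step 3. $B$ is solvable.**

An involution of $B$ must act without fixed points on some $\Omega_i$. There it is a product of $d/2$ transpositions, and $d/2$ is odd. So the kernel of the sign homomorphism $B\to\{\pm1\}^n$ has odd order. Apply the Feit–Thompson theorem.

**Step 4. $B$ is supersolvable.**

Fix a prime $p\mid d$. Since $B$ is solvable with abelian Sylow $p$-subgroups, $B/O_{p'}(B)$ has a normal Sylow $p$-subgroup $U$. We regard $U$ as an $\mathbb F_p$-space of dimension at most $n$. The group $R$ acts on it, and $B$ acts through a $p'$-group. It suffices to show that every irreducible $B$-constituent of the dual $U^*$ has dimension one.

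Let $U_i$ be the intersection of $U$ with the image of $K_i$. It is a $K_i$-invariant hyperplane. We claim that
$$\bigcap_i g_iU_i=0\qquad\text{for all }g_1,\dots,g_n\in B.\tag{10}$$
Fix a Sylow $p$-subgroup of $B$; it maps isomorphically onto $U$. A Sylow $p$-subgroup of $g_iK_ig_i^{-1}$ can be conjugated into it by an element of $O_{p'}(B)$. The resulting subgroup maps onto $g_iU_i$ and fixes a point of $\Omega_i$. These $n$ subgroups intersect trivially, which proves (10).

Suppose that $V$ is an irreducible constituent of $U^*$ with $\dim V\ge2$. We shall attach a coordinate to the isomorphism class of $V$.

By Maschke's theorem, $V$ is a quotient of $U^*$. Let $v_i\in V$ be the image of a functional with kernel $U_i$. Let $J$ and $J_i$ be the images of $B$ and $K_i$ in $\mathrm{GL}(V)$. Then $J_i$ stabilizes $\mathbb F_pv_i$, and $|J:J_i|$ divides $d$. By (10),
$$g_1v_1,\dots,g_nv_n\text{ span }V\qquad\text{for all }g_1,\dots,g_n\in J.\tag{11}$$
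Let $Z$ be the group of scalar transformations in $J$, and let $Y\ge Z$ be the Fitting subgroup of $J$. It is abelian by Step 2.

*(a) There is an index $i$ with $Y\cap J_i\le Z$.*

Decompose $V\otimes\overline{\mathbb F}_p$ into weight spaces for $Y$. Since $V$ is irreducible, $J$ and the Frobenius map together permute the weights transitively.

Fix a weight χ. By (11), there is an index $i$ such that $gv_i$ has nonzero χ-component for *every* $g\in J$. As $v_i$ is fixed by the Frobenius map, it has a nonzero component in every weight space. Any $y\in Y\cap J_i$ has $v_i$ as an eigenvector. So all weights agree on $y$, and $y\in Z$. Fix this index $i$.

*(b) Let $r$ be the largest prime dividing $|J:Z|$. Then $r$ is odd, and a Sylow $r$-subgroup $P$ of $J$ lies in $Y$.*

Note that $J\ne Z$, because $\dim V\ge2$. By (a), $|Y:Z|$ divides $|YJ_i:J_i|$, and hence divides $d$. So $Y/Z$ is cyclic.

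As $Z$ is central, $Y/Z$ is the Fitting subgroup of the solvable group $J/Z$, so it is self-centralizing. Thus $J/Y$ embeds in the abelian group $\operatorname{Aut}(Y/Z)$, and $J/Z$ is supersolvable. Its Sylow subgroup for the largest prime is therefore normal, which gives $P\le Y$.

If $r=2$, then $p$ is odd and $J=PZ$ with $P$ an elementary abelian 2-group. Such a group is diagonalizable over $\mathbb F_p$, contrary to irreducibility.

*(c) The index $i$ is the only index $j$ for which the Sylow $r$-subgroups of $K_j$ act on $V$ by scalars.*

By (b), $P$ is normal in $J$. So the Sylow $r$-subgroup of $J_i$ is $P\cap J_i$, which lies in $Z$ by (a).

Let $N$ be the preimage of $Z$ in $B$. Then $|N|_r\le|B|_r/r=|K_j|_r$ for every $j$. So if a Sylow $r$-subgroup of $K_j$ lies in $N$, it is a Sylow subgroup of $N$. It is then conjugate to a Sylow $r$-subgroup of $K_i$, and Step 2 gives $j=i$.

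*(d) Conclusion.*

By (c), the index $i=i(V)$ depends only on the isomorphism class of $V$. The group $R$ permutes the isomorphism classes of irreducible $B$-constituents of $U^*$ of dimension at least two. The description in (c) shows that $V\mapsto i(V)$ is $R$-equivariant.

Since $R$ is transitive on coordinates, there are at least $n$ such classes. Hence $\dim U\ge2n$, contradicting $\dim U\le n$. This proves Step 4.

By Steps 2 and 4 and Hall's theorem, $K_1$ has a complement in $B$. By Step 1 this complement acts regularly on $\Omega_1$. Its projection to the first coordinate is a regular subgroup of $G$. ∎
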